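\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Parallel spinors and non-negative energy]{Parallel spinors on globally hyperbolic spacetimes with non-negative energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

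\begin{abstract}
We study spacelike hypersurfaces $\Sigma$ of spacetimes, of any dimension, that satisfy the null energy condition and carry a parallel null vector field, such as the Dirac current of a parallel spinor. We assume only that $\Sigma$ is complete, or that $\Sigma$ is a Cauchy hypersurface and the vector field is complete. We prove that the wave fronts cannot branch: on the universal cover of $\Sigma$ they are exactly the level sets of a function. We deduce that every finitely generated subgroup of $\pi_1(\Sigma)$ is virtually nilpotent. In four spacetime dimensions we classify all complete initial data for a parallel spinor with non-negative energy density. The hypersurface is diffeomorphic to $\mathbb{T}^k\times\R^{3-k}$, and its universal cover is a graph in a pp-wave with global coordinates. In vacuum this pp-wave is a slab without conjugate points in a plane wave, and every such slab occurs. Without the energy condition the fronts can branch, and $X\times\R$ and $X\times S^1$ carry complete data for every open orientable surface $X$.
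\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A parallel spinor on a spacetime $(M,g)$ determines a parallel causal vector field $K$, its Dirac current. For a real spinor in four dimensions $K$ is always null. When $K$ is null it induces a closed, nowhere vanishing one-form $\omega$ on every spacelike hypersurface $\Sigma$, and the leaves of $\ker\omega$ are the \emph{wave fronts}. The local geometry and the initial value problem of these spacetimes are understood \cite{BLL,LL}, and Leistner and Lischewski \cite{LL} proposed the study of their global geometry and topology in the globally hyperbolic case.

The known structure results for $\Sigma$ rest on one of two additional hypotheses. The first is compactness. Murcia and Shahbazi \cite{MS} proved that in four dimensions a compact $\Sigma$ is a torus bundle over the circle. Ammann and Gl\"ockle \cite{AG} proved in all dimensions that a compact $\Sigma$ has virtually solvable fundamental group, and spacetimes with compact fronts are described by curves of Ricci-flat metrics in \cite{AKM,AGK}. The second hypothesis is that the vector field $Y$ normal to the fronts with $\omega(Y)=1$ is complete. The universal cover of $\Sigma$ is then a product, see \cite[Theorem 4]{LL} and \cite{MS}, where such data are called \emph{fully complete}. This does not follow from completeness of $\Sigma$. A front may split into pieces that move infinitely far apart in finite time, and full completeness removes this possibility by assumption. It is also restrictive: we will see that in four dimensions it excludes every non-flat vacuum solution.

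In this article we remove both hypotheses and show that the global structure is governed by the sign of the energy. Suppose that $(M,g)$ satisfies the null energy condition and that either $\Sigma$ is complete, or $\Sigma$ is a Cauchy hypersurface and $K$ is complete. Our first main result, Theorem \ref{thm:fronts}, states that the fronts do not branch. If $\omega=\dd u$ on the universal cover of $\Sigma$, then every level set of $u$ is connected. Our second main result, Theorem \ref{thm:group}, states that every finitely generated subgroup of $\pi_1(\Sigma)$ is virtually nilpotent. This is the counterpart, for these spacetimes, of the theorem of Milnor and Gromov on complete manifolds of non-negative Ricci curvature \cite{Milnor,Gromov}. Both results hold in every dimension, with no curvature bound or asymptotic condition, and no sign is assumed for the Ricci or mean curvature of $\Sigma$.

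In four dimensions this solves the classification problem of \cite{MS} for all complete initial data with non-negative energy density. Theorem \ref{thm:four} shows that $\Sigma$ is diffeomorphic to $\R^3$, $S^1\times\R^2$, $\mathbb{T}^2\times\R$ or $\mathbb{T}^3$, and gives a global normal form for the data. It also shows that the complete vacuum data are exactly the complete spacelike graphs in plane wave slabs without conjugate points, and their quotients. The vacuum statement is related to the problem of Ehlers and Kundt \cite{EK}, who asked whether geodesically complete vacuum pp-waves are plane waves. Cairo has recently shown that they need not be \cite{Cairo1}. She has also shown that distinguishing vacuum pp-waves on $\R^4$ are plane waves, and deduced a conjecture of Costa e Silva and Flores on geodesically and transversally complete Brinkmann spacetimes \cite{Cairo2}, see \cite{CF,CFH}. Those results start from global coordinates or from geodesic completeness. Neither is available here, and the main work is to prove that global coordinates exist.

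The proofs use the classical description of the light rays of $(M,g)$ as minimizers of an action, developed for causality theory by Minguzzi \cite{Minguzzi}. The sum of the actions from a point in the past and to a point in the future has bounded Laplacian from above along the fronts, like the excess function of Abresch and Gromoll \cite{AbG}. The new step is Proposition \ref{prop:overlap}. It shows that if two branches merged, the sublevel sets of these functions would have faster than polynomial volume growth, which the Raychaudhuri equation forbids.

\subsection{Outline of the paper}

Section \ref{sec:spinors} reduces the problem to Killing developments and recalls parallel Cauchy pairs. Section \ref{sec:comparison} contains the comparison estimates. In Section \ref{sec:topology} we prove the two general theorems, and in Section \ref{sec:four} the four-dimensional classification. Section \ref{sec:examples} gives examples concerning the hypotheses.

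\subsection{Conventions}

Spacetimes are smooth, connected and time-oriented, of dimension $n+1\geq 3$ and signature $(-,+,\dots,+)$. Hypersurfaces are connected and have no boundary. We write $2\alpha\beta=\alpha\otimes\beta+\beta\otimes\alpha$ for one-forms. The null energy condition is $\Ric(w,w)\geq0$ for all null vectors $w$. We use standard facts on null geodesics and causality from \cite[Chapters 10 and 14]{ONeill}. The letter $C$ denotes positive constants which may change from line to line.

\section{Parallel spinors and Killing developments}
\label{sec:spinors}

In this section we describe the data that a parallel null vector field induces on a hypersurface, first in general and then for a parallel spinor in four dimensions.

\subsection{General theory}

Let $K$ be a future-directed parallel null vector field on $(M,g)$, and let $\Sigma$ be a spacelike hypersurface with induced metric $h$. The one-form $\omega=-g(K,\cdot)\vert_{T\Sigma}$ is closed and nowhere zero. The following construction goes back to Beig and Chru\'sciel \cite{BC}.

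\begin{definition}
A \emph{Brinkmann triple} $(\Sigma,h,\omega)$ consists of a connected Riemannian $n$-manifold and a closed, nowhere vanishing one-form. Its \emph{fronts} are the leaves of $\ker\omega$. Its \emph{Killing development} is $\R\times\Sigma$ with the Lorentzian metric
\begin{equation}
\label{eq:development}
g=h-2\,\omega\,\dd v\,,
\end{equation}
where $v$ is the coordinate on $\R$ and $K=\partial_v$ is future-directed. The triple is \emph{admissible} if its Killing development satisfies the null energy condition and has a globally hyperbolic universal cover.
\end{definition}

The field $\partial_v$ is null and Killing and its dual one-form is closed, so it is parallel.

\begin{proposition}
\label{prop:admissible}
Let $(M,g)$ have a parallel null vector field $K$ and satisfy the null energy condition along a spacelike hypersurface $\Sigma$. The induced triple is admissible in each of the following cases:
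\begin{enumerate}
\item[(a)] $(\Sigma,h)$ is complete.
\item[(b)] $\Sigma$ is a Cauchy hypersurface and $K$ is complete.
\end{enumerate}
In case \textup{(b)}, $(M,g)$ is the Killing development. In case \textup{(a)}, if $\omega$ is exact, the Killing development is itself globally hyperbolic.
\end{proposition}

\begin{proof}
Near each point of $\Sigma$, the local flow of $K$ identifies $g$ with \eqref{eq:development}. Since $\partial_v$ is Killing, the null energy condition holds on the whole development.

In case (b) every orbit of $K$ is an inextendible causal curve and meets $\Sigma$ exactly once, so the identification is global. The preimage of $\Sigma$ in the universal cover is again a Cauchy hypersurface.

In case (a) it suffices to treat $\omega=\dd u$, since the universal cover of $\Sigma$ is complete. A future-directed causal curve $(v,\gamma)$ satisfies $\dot u\geq0$, $\dot v>0$ and $2\dot u\dot v\geq\vert\dot\gamma\vert_h^2$. Hence $u+v$ increases strictly, and its increment bounds, up to a constant factor, the length of the curve in the complete metric $\dd v^2+h$. So $u+v$ takes every real value on every inextendible causal curve, and its level sets are Cauchy hypersurfaces.
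\end{proof}

\subsection{Parallel Cauchy pairs}

Let $n=3$. Murcia and Shahbazi \cite{MS} proved that the initial data of a real parallel spinor are the \emph{parallel Cauchy pairs} $(\fre,\Theta)$. Here $\fre=(e_u,e_l,e_n)$ is a coframe on $\Sigma$, orthonormal for $h$, and $\Theta$ is a symmetric two-tensor, the second fundamental form, such that
\begin{equation}
\label{eq:pair}
\dd e_a=\Theta(e_a)\wedge e_u\quad(a=u,l,n)\,,\qquad \Theta(e_u)=-\dd\mathfrak{f}
\end{equation}
for some function $\mathfrak{f}$. The form $\omega=e^{\mathfrak{f}}e_u$ is closed and satisfies $\nabla^h\omega=-\vert\omega\vert\,\Theta$, so the pair defines a Brinkmann triple. The pair is \emph{complete} if $h$ is complete. Its \emph{energy density} is
\[
\varrho=\tfrac12\left(\mathrm{R}_h+\Tr_h(\Theta)^2-\vert\Theta\vert_h^2\right),
\]
and it is \emph{constrained Ricci-flat} if $(h,\Theta)$ satisfies the vacuum constraint equations.

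By \eqref{eq:pair} the dual vector fields $e_l^\sharp$ and $e_n^\sharp$ commute and are tangent to the fronts. Hence there are local coordinates $(u,x^1,x^2)$ with $\omega=\dd u$, $\partial_1=e_l^\sharp$ and $\partial_2=e_n^\sharp$. We call them \emph{adapted}. In adapted coordinates $\nabla$ and $\Delta$ denote the Euclidean gradient and Laplacian in $x$.

\begin{lemma}
\label{lemma:local}
In adapted coordinates on the product of an interval with a disc or with $\R^2$, there are functions $N>0$ and $\phi$ such that
\begin{equation}
\label{eq:coframe}
\fre=\left(N\dd u\,,\ \dd x^1-\partial_1\phi\,\dd u\,,\ \dd x^2-\partial_2\phi\,\dd u\right).
\end{equation}
Conversely, every such coframe belongs to a parallel Cauchy pair with $\omega=\dd u$. With $w=v+\phi$, the Killing development is the pp-wave
\begin{equation}
\label{eq:pp}
g=-2\,\dd u\,\dd w+H\,\dd u^2+\vert\dd x\vert^2\,,\qquad H=N^2+2\partial_u\phi+\vert\nabla\phi\vert^2\,,
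\end{equation}
and $\Sigma$ is the graph $w=\phi$. Moreover $\varrho=-\Delta H/(2N^2)$. Thus $\varrho\geq0$ is equivalent to the null energy condition, and the pair is constrained Ricci-flat if and only if $\Delta H=0$.
\end{lemma}

\begin{proof}
We have $e_u=N\dd u$, $e_l=\dd x^1+a^1\dd u$ and $e_n=\dd x^2+a^2\dd u$ for some functions $N,a^1,a^2$. By \eqref{eq:pair}, $\Theta(\partial_i,\partial_j)=N^{-1}\partial_ja^i$. This is symmetric, so $a=-\nabla\phi$ for some $\phi$. Conversely, the formulas $\Theta(e_u)=\dd\log N$ and $\Theta(\partial_i,\partial_j)=-N^{-1}\partial_i\partial_j\phi$ define a symmetric tensor that solves \eqref{eq:pair}.

Substituting \eqref{eq:coframe} into \eqref{eq:development} gives \eqref{eq:pp}, whose Ricci tensor is $-\frac12\Delta H\,\dd u^2$. Since $K$ is parallel, the second fundamental form of $\Sigma$ in the development is $\pm\nabla^h\omega/\vert\omega\vert$, that is, $\Theta$ up to sign. The Gauss equation gives the formula for $\varrho$.
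\end{proof}

If we replace $x$ by $x'=x-y(u)$ and $\phi$ by $\phi-\dot y\cdot x'-k(u)$, then \eqref{eq:coframe} keeps its form and $H$ is replaced by
\begin{equation}
\label{eq:change}
H(u,x'+y)-2\,\ddot y\cdot x'+\vert\dot y\vert^2-2\dot k\,.
\end{equation}

\section{Comparison geometry of the action}
\label{sec:comparison}

Throughout this section $(\Sigma,h,\dd u)$ is a Brinkmann triple with exact one-form, whose Killing development is globally hyperbolic and satisfies the null energy condition.

\subsection{The action}

Set $N=\vert\dd u\vert^{-1}$ and $Y=N^2(\dd u)^\sharp$, so that $Yu=1$, and let $\varphi_t$ be the local flow of $Y$. Let $D$ denote the gradient along the fronts. Let $\mu=N^{-1}\mathrm{vol}_h$, which is the product of $\dd u$ and the Riemannian measure of the level sets of $u$. In coordinates carried by $\varphi_t$ we have $h=N^2\dd u^2+h_u$ and
\[
g^{-1}=-2\,\partial_u\partial_v-N^2\partial_v^2+h_u^{-1}\,.
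\]
For a smooth function $\phi$ on an open subset of $\Sigma$, the function $\Phi=\phi-v$ therefore satisfies
\begin{equation}
\label{eq:graph}
g(\nabla^g\Phi,\nabla^g\Phi)=2Y\phi+\vert D\phi\vert^2-N^2\,,\qquad \Box_g\Phi=\mathrm{div}_\mu(Y+D\phi)\,.
\end{equation}
The graph $v=\phi$ is null exactly when the first expression vanishes. In that case $\nabla^g\Phi$ is its geodesic generator with $\dd u(\nabla^g\Phi)=1$, and the second expression is its expansion.

A piecewise smooth curve $\gamma\colon[a,b]\to\Sigma$ with $a<b$ is \emph{rising} if $u(\gamma(s))=s$ for all $s$. Define
\[
c(x,y)=\inf\ \frac12\int_a^b\vert\dot\gamma\vert_h^2\,\dd s\ \in[0,\infty]\,,
\]
where the infimum is over rising curves from $x$ to $y$, and is $\infty$ if there are none. Clearly $c(x,z)\leq c(x,y)+c(y,z)$. Replacing $(u,v)$ by $(-u,-v)$ exchanges the two arguments of $c$. We refer to this as time reversal.

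\begin{lemma}
\label{lemma:causal}
Let $p,q,x,y\in\Sigma$.
\begin{enumerate}
\item If $c(x,y)<\infty$, the infimum is attained. A minimizer is given by the projection of an achronal null geodesic with affine parameter $u$.
\item The functions $c(q,\cdot)$ on $\{u>u(q)\}$ and $c(\cdot,p)$ on $\{u<u(p)\}$ are continuous with values in $[0,\infty]$.
\item If $u(q)<a\leq b<u(p)$ and $\lambda<\infty$, the set $\{a\leq u\leq b,\ c(q,\cdot)+c(\cdot,p)\leq\lambda\}$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u(x)<u(y)$. Timelike curves can be parametrized by $u$, and $(v(s),\gamma(s))$ is then timelike if and only if $\dot v>\frac12\vert\dot\gamma\vert^2$. So $(v',y)\in I^+(v,x)$ if and only if $v'-v>c(x,y)$.

Similarly, $(v',y)\in J^+(v,x)$ if and only if $v'-v\geq c(x,y)$. One direction holds because $J^+$ is closed. For the other, note that $\dot u$ is constant along geodesics. A causal curve from $(v,x)$ to $(v',y)$ followed by a piece of an orbit of $K$ is therefore not a null pregeodesic, so $(v'+\epsilon,y)\in I^+(v,x)$ for all $\epsilon>0$.

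Now (1) follows because $(c(x,y),y)\in J^+(0,x)\setminus I^+(0,x)$, and (2) because $I^\pm$ are open and $J^\pm$ are closed. The set in (3) is the projection of the compact set $J^+(0,q)\cap J^-(\lambda,p)\cap\{a\leq u\leq b\}$.
\end{proof}

From now on a \emph{minimizer} is a curve as in item (1).

\subsection{Volume and Laplacian estimates}

We use the Raychaudhuri equation in its usual form. Along a generator of a future light cone, at affine distance $t$ from the vertex and before the first conjugate point, the expansion is at most $(n-1)/t$. Consequently the area density is at most $t^{n-1}$.

\begin{lemma}
\label{lemma:volume}
Let $B$ be a compact ball centred at $q$. There is a constant $C$ such that every minimizer from $q$ to a point $y\notin B$ has initial speed at most $C\,c(q,y)$. Moreover, for all $t,\lambda>0$,
\begin{equation}
\label{eq:volume}
\mu\{u\leq u(q)+t,\ c(q,\cdot)\leq\lambda\}\leq C\,(1+t^n\lambda^{n-1})\,.
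\end{equation}
\end{lemma}

\begin{proof}
Since $\partial_v$ is parallel, the projection of a geodesic satisfies $\ddot\gamma^i=-\Gamma^i_{jk}(\gamma)\dot\gamma^j\dot\gamma^k$ in coordinates on $\Sigma$. Hence $\big\vert\frac{\dd}{\dd s}\log\vert\dot\gamma\vert\big\vert\leq C\vert\dot\gamma\vert$ inside $B$. Let $\epsilon$ be the radius of $B$. On the initial piece of $\gamma$ of length $\epsilon$, the speed is at least $e^{-C\epsilon}$ times the initial speed. So $c(q,y)$ is at least $\frac12\epsilon e^{-C\epsilon}$ times the initial speed.

It follows that each point of the set in \eqref{eq:volume} outside $B$ is reached by a minimizer with initial velocity $Y+\xi$, where $\xi\in\ker\dd u_q$ and $\vert\xi\vert\leq C\lambda$. Minimizers have no interior conjugate points. The section $u=u(q)+s$ of the light cone projects isometrically to the corresponding level set in $\Sigma$. So the map sending $\xi$ to the point of the geodesic on that level set has Jacobian at most $s^{n-1}$. Integrating over $\xi$ and $s$ gives \eqref{eq:volume}.
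\end{proof}

\begin{lemma}
\label{lemma:laplacian}
The functions $S=c(q,\cdot)$ and $T=c(\cdot,p)$ are locally Lipschitz on the open sets where they are finite. There they satisfy, almost everywhere,
\begin{equation}
\label{eq:HJ}
2YS+\vert DS\vert^2=N^2\,,\qquad -2YT+\vert DT\vert^2=N^2\,.
\end{equation}
For every Lipschitz function $\eta\geq0$ with compact support in the respective open set,
\begin{equation}
\label{eq:laplacian}
-\int(Y+DS)\eta\,\dd\mu\leq\int\frac{(n-1)\,\eta}{u-u(q)}\,\dd\mu\,,\qquad \int(Y-DT)\eta\,\dd\mu\leq\int\frac{(n-1)\,\eta}{u(p)-u}\,\dd\mu\,.
\end{equation}
\end{lemma}

\begin{proof}
By time reversal it suffices to consider $S$. Let $\gamma$ be a minimizer from $q$ to $y$, and let $u(q)<s<u(y)$. The null lift of $\gamma$ is achronal, so its endpoint is not conjugate to its point at parameter $s$. Near the endpoint, the light cone of that point is thus a smooth null hypersurface transverse to $K$. It is the graph of a smooth function $S_s$ defined near $y$, with $S_s\geq S$ and $S_s(y)=S(y)$. By \eqref{eq:graph} and the Raychaudhuri equation, $S_s$ solves the first equation in \eqref{eq:HJ}, and $\mathrm{div}_\mu(Y+DS_s)\leq(n-1)/(u(y)-s)$ at $y$.

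Let $y$ range over a compact subset of $\{S<\infty\}$. The minimizers have bounded initial speed by Lemma \ref{lemma:volume}, and their lifts lie in a compact set by global hyperbolicity. Hence they form a compact family of geodesic segments. For $s=\frac12(u(q)+u(y))$, the functions $S_s$ are then defined on neighbourhoods of uniform size and are uniformly bounded in $C^2$. So $S$ is locally semiconcave, and in particular locally Lipschitz.

By Alexandrov's theorem $S$ is twice differentiable at almost every $y$. There $\dd S=\dd S_s$, and the Hessian of $S$ is at most that of $S_s$. Letting $s\to u(q)$ gives \eqref{eq:HJ} and $\mathrm{div}_\mu(Y+DS)\leq(n-1)/(u-u(q))$ almost everywhere. The singular part of the distributional Hessian of a semiconcave function is non-positive, so the inequality also holds in the sense of distributions.
\end{proof}

\subsection{Overlapping light cones}

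The next result says that if light from two points on the same level can reach a common point at all, then it can do so arbitrarily early.

\begin{proposition}
\label{prop:overlap}
Let $u(q_1)=u(q_2)=s_*$, and suppose that $c(q_1,p)$ and $c(q_2,p)$ are finite for some $p$. Then for every $s>s_*$ there is a point $z$ with $u(z)<s$ such that $c(q_1,z)$ and $c(q_2,z)$ are finite.
\end{proposition}

\begin{proof}
Put $S_i=c(q_i,\cdot)$, $T=c(\cdot,p)$, $E_i=S_i+T\geq0$ and $G=E_1+E_2$. The open set $\cO=\{G<\infty\}$ contains $\varphi_{-t}(p)$ for small $t>0$. Let $s_0=\inf_{\cO}u$, so that $s_*\leq s_0<u(p)$. We suppose that $s_0>s_*$ and derive a contradiction.

Fix $\tau_0>0$ with $s_0+\tau_0<u(p)$. Let $C_0$ be an upper bound on $[s_0,s_0+\tau_0]$ for $(n-1)/(u-s_*)+(n-1)/(u(p)-u)$. For $0<\tau\leq\tau_0$ and $\lambda>0$ set
\[
\zeta=(s_0+\tau-u)_+\,,\qquad W(\lambda)=\mu\{G<\lambda,\ u<s_0+\tau\}\,.
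\]
By Lemma \ref{lemma:causal} the sets $\{G\leq\lambda,\ u\leq s_0+\tau\}$ are compact subsets of $\cO$, and they lie in $\{u>s_0\}$. So all the test functions below are allowed in \eqref{eq:laplacian}. Note that $D\zeta=0$, and that $\zeta\leq\tau$ on $\cO$. All integrals are over $\cO$ with respect to $\mu$.

\emph{Step 1: a gradient estimate.} Adding the two inequalities \eqref{eq:laplacian} gives
\begin{equation}
\label{eq:excess}
-\int\langle DE_i,D\eta\rangle\leq C_0\int\eta\,.
\end{equation}
Let $\psi=(2\lambda-G)_+$. Taking $\eta=\zeta\psi$ and summing over $i$, we obtain
\[
\int_{\{G<2\lambda\}}\zeta\,\vert DG\vert^2\leq4C_0\lambda\tau\,W(2\lambda)\,.
\]
Next take $\eta=\zeta\psi^2(2\lambda-E_2)$, which is non-negative because $E_2\leq G$. Then \eqref{eq:excess} for $i=2$ gives
\begin{align*}
\int\zeta\psi^2\vert DE_2\vert^2&\leq8C_0\lambda^3\tau\,W(2\lambda)+4\lambda\int\zeta\psi\,\vert DE_2\vert\,\vert DG\vert\\
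&\leq8C_0\lambda^3\tau\,W(2\lambda)+\frac12\int\zeta\psi^2\vert DE_2\vert^2+8\lambda^2\int_{\{G<2\lambda\}}\zeta\,\vert DG\vert^2\,.
\end{align*}
Since $\psi\geq\lambda$ on $\{G<\lambda\}$, we conclude that
\begin{equation}
\label{eq:caccioppoli}
\int_{\{G<\lambda\}}\zeta\,\vert DE_2\vert^2\leq80\,C_0\lambda\tau\,W(2\lambda)\,.
\end{equation}

\emph{Step 2: transport along the light cone of $q_1$.} Let $Z=Y+DS_1$. By \eqref{eq:HJ} we have $YE_i=\frac12\vert DT\vert^2-\frac12\vert DS_i\vert^2$, and hence
\[
ZE_i=\tfrac12\vert DE_1\vert^2-\tfrac12\vert DE_1-DE_i\vert^2\,.
\]
Therefore
\[
ZG=\vert DE_1\vert^2-\tfrac12\vert DE_1-DE_2\vert^2\geq-\vert DE_2\vert^2\,.
\]
Let $F=(\lambda-G)_+$ and apply the first inequality \eqref{eq:laplacian} to $S_1$ with $\eta=\zeta F$. As $Z\zeta=-1$ on $\{u<s_0+\tau\}$, we find, using \eqref{eq:caccioppoli},
\[
\int_{\{u<s_0+\tau\}}F\leq C_0\int\zeta F+\int_{\{G<\lambda\}}\zeta\,\vert DE_2\vert^2\leq81\,C_0\lambda\tau\,W(2\lambda)\,.
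\]
The left-hand side is at least $\frac{\lambda}{2}W(\lambda/2)$. Thus
\begin{equation}
\label{eq:doubling}
W(\lambda)\leq162\,C_0\tau\,W(4\lambda)\qquad\text{for all }\lambda>0\,.
\end{equation}

\emph{Step 3: iteration.} Since $S_1\leq G$, Lemma \ref{lemma:volume} gives $W(\lambda)\leq C(1+\lambda)^{n-1}$. Choose $\tau$ so small that $162\,C_0\tau\,4^{n-1}\leq\frac12$. Applying \eqref{eq:doubling} $k$ times gives $W(\lambda)\leq C\,2^{-k}(1+\lambda)^{n-1}$ for every $k$. Hence $W$ vanishes identically. The open set $\cO\cap\{u<s_0+\tau\}$ then has measure zero and is empty, which contradicts the definition of $s_0$.
\end{proof}

\section{The topology of Cauchy hypersurfaces}
\label{sec:topology}

In this section $(\Sigma,h,\omega)$ is an admissible triple, for instance one of those in Proposition \ref{prop:admissible}. Let $\tilde\Sigma$ be the universal cover and $\Gamma=\pi_1(\Sigma)$ its deck group. Write $\omega=\dd u$ on $\tilde\Sigma$, and let $I=u(\tilde\Sigma)$, an open interval. The period homomorphism $P\colon\Gamma\to\R$ is defined by $u\circ\gamma=u+P(\gamma)$, and we set $\Gamma_0=\ker P$. Section \ref{sec:comparison} applies to $\tilde\Sigma$, and $c$, $Y$ and $\mu$ are $\Gamma$-invariant.

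\subsection{The wave fronts}

We will use the following observation. If $\beta\colon[0,1]\to\tilde\Sigma$ is a path in a front and $\epsilon>0$ is small, then
\begin{equation}
\label{eq:push}
t\longmapsto\varphi_t\big(\beta(t/\epsilon)\big)\,,\qquad0\leq t\leq\epsilon\,,
\end{equation}
is, after a shift of parameter, a rising curve from $\beta(0)$ to $\varphi_\epsilon(\beta(1))$.

\begin{theorem}
\label{thm:fronts}
Let $(\Sigma,h,\omega)$ be an admissible triple. Then every level set of $u\colon\tilde\Sigma\to I$ is connected. Consequently, for every front $L\subset\Sigma$ the sequence
\[
\pi_1(L)\longrightarrow\pi_1(\Sigma)\stackrel{P}{\longrightarrow}\R
\]
is exact, and the space of fronts of $\Sigma$ is $I/P(\Gamma)$.
\end{theorem}

\begin{proof}
The fronts of $\tilde\Sigma$ are the components of the level sets of $u$, and an orbit of $Y$ meets each of them at most once. So the space of fronts is a connected one-manifold, possibly non-Hausdorff, on which $u$ is a local homeomorphism. If it is Hausdorff, then $u$ is strictly monotone on it, and the level sets are connected.

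Suppose that it is not Hausdorff. Then two distinct fronts $L_1,L_2$ in some level $u=s_0$ cannot be separated. Let $\sigma_i\colon[s_0-\delta,s_0+\delta]\to\tilde\Sigma$ be rising integral curves of $Y$ with $\sigma_i(s_0)\in L_i$. There is $s_1\neq s_0$ with $\vert s_1-s_0\vert<\delta$ such that $\sigma_1(s_1)$ and $\sigma_2(s_1)$ lie in the same front. By time reversal we may assume $s_1>s_0$.

Put $q_i=\sigma_i(s_0-\delta)$ and $p=\sigma_1(s_1+\epsilon)$ with $\epsilon>0$ small. Then $c(q_1,p)<\infty$, and $c(q_2,p)<\infty$ by \eqref{eq:push}. By Proposition \ref{prop:overlap} there are rising curves from $q_1$ and $q_2$ to a common point $z$ with $u(z)<s_0$. They join $q_2$ to $q_1$ inside $\{u<s_0\}$.

Now follow $\sigma_1$ from $q_1$ to $\sigma_1(s_1)$, move inside the front to $\sigma_2(s_1)$, descend along $\sigma_2$ to $q_2$, and return to $q_1$ through $z$. This loop meets the properly embedded hypersurface $L_1$ exactly once, and does so transversally. That is impossible in a simply connected manifold.

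For the last statement, a loop of period zero based in $L$ lifts to a path whose endpoints lie in the same level set. It is therefore homotopic to a loop in $L$.
\end{proof}

\begin{lemma}
\label{lemma:finite}
If $x,y\in\tilde\Sigma$ and $u(x)<u(y)$, then $c(x,y)<\infty$.
\end{lemma}

\begin{proof}
Cover $[u(x),u(y)]$ by the images under $u$ of finitely many orbit segments of $Y$. By Theorem \ref{thm:fronts} we can join $x$ to $y$ by finitely many paths in fronts, each followed by a forward orbit segment of $Y$. Replace each path in a front, together with the beginning of the next segment, by \eqref{eq:push}.
\end{proof}

The following consequence is a global stability theorem for compact fronts in which $\Sigma$ need not be compact.

\begin{corollary}
\label{cor:compact}
Suppose that $h$ is complete and that one front is compact. Then all fronts are compact, and they are the fibres of a fibre bundle of $\Sigma$ over an interval or a circle.
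\end{corollary}

\begin{proof}
The function $u$ descends to $\hat\Sigma=\tilde\Sigma/\Gamma_0$. Its level sets $\hat L_s$ are connected and map diffeomorphically onto the fronts of $\Sigma$. Section \ref{sec:comparison} applies to $\hat\Sigma$ by Proposition \ref{prop:admissible}. The flow of $Y$ shows that the set of $s\in I$ with $\hat L_s$ compact is open.

Suppose that $\hat L_s$ is compact, of volume $V(s)$, for $s_1<s<s_0$, where $s_1,s_0\in I$. Take $q\in\hat L_{s_1}$. By Lemma \ref{lemma:finite} we may use test functions $\eta=\eta(u)$ in \eqref{eq:laplacian}, which gives $V'\leq(n-1)V/(s-s_1)$. So $V$ stays bounded as $s\to s_0$. Flowing compact subsets of $\hat L_{s_0}$ backwards shows that $\hat L_{s_0}$ has finite volume.

Since $K$ is parallel, the Ricci tensor of a front is the restriction of $\Ric^g$. Also $\Ric^g(K,\cdot)=0$, and any vector not orthogonal to $K$ becomes null after adding a multiple of $K$, so $\Ric^g\geq0$ on all vectors. Thus $\hat L_{s_0}$ is complete, with non-negative Ricci curvature and finite volume, and hence compact \cite{Yau}. Together with time reversal, this shows that all level sets are compact. So $\hat\Sigma\to I$ is a fibre bundle with compact fibres, and its deck group $P(\Gamma)$ over $\Sigma$ is discrete in $\R$.
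\end{proof}

\subsection{The fundamental group}

We need three results on finitely generated groups. A \emph{free subsemigroup} means a free semigroup on two generators.
\begin{itemize}
\item A finitely generated group of polynomial growth is virtually nilpotent \cite{Gromov}.
\item A finitely generated group without free subsemigroups has finitely generated commutator subgroup \cite{LMR}.
\item A polycyclic group without free subsemigroups is virtually nilpotent \cite{Rosenblatt}.
\end{itemize}

\begin{theorem}
\label{thm:group}
Let $(\Sigma,h,\omega)$ be an admissible triple. Then every finitely generated subgroup of $\pi_1(\Sigma)$ is virtually nilpotent.
\end{theorem}

\begin{proof}
We adapt Milnor's counting argument \cite{Milnor}. Fix $q,z\in\tilde\Sigma$. There is an open ball $B$ with pairwise disjoint $\Gamma$-translates on which $u$ and $c(z,\cdot)$ are bounded. The triangle inequality and \eqref{eq:volume}, applied to the union of the balls $\gamma B$, give
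\begin{equation}
\label{eq:count}
\#\{\gamma\in\Gamma\ :\ P(\gamma)\leq t,\ c(q,\gamma z)\leq\lambda\}\leq C(1+t)^n(1+\lambda)^{n-1}
\end{equation}
for all $t,\lambda\geq0$.

\emph{Finitely generated subgroups of $\Gamma_0$ have polynomial growth.} Let $\gamma_1,\dots,\gamma_m\in\Gamma_0$ be a symmetric set containing the identity. By Theorem \ref{thm:fronts} there are paths from $q$ to each $\gamma_jq$ inside the front of $q$. For some $\epsilon>0$, the maps $\varphi_t$ with $0\leq t\leq\epsilon$ are defined on all translates of these paths, with uniformly bounded differentials. If $\gamma$ is a word of length $k$ in the $\gamma_j$, concatenation gives a path $\beta\colon[0,1]\to\tilde\Sigma$ in the front, from $q$ to $\gamma q$, of speed at most $Ck$. The rising curve \eqref{eq:push} shows that $c(q,\gamma z)\leq Ck^2$ for $z=\varphi_\epsilon(q)$. By \eqref{eq:count} there are at most $Ck^{2n-2}$ such elements.

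\emph{The group $\Gamma$ has no free subsemigroup.} Suppose that $a$ and $b$ generate one. By the previous step they do not both lie in $\Gamma_0$. After exchanging them and inverting both if necessary, we may assume $P(a)>0$. For large $m$, the elements $a'=a^mb$ and $b'=a^{m+1}b$ have positive period and again generate a free subsemigroup. By Lemma \ref{lemma:finite}, $c(q,a'q)$ and $c(q,b'q)$ are finite. So each of the $2^k$ positive words $\gamma$ of length $k$ in $a',b'$ satisfies $P(\gamma)\leq Ck$ and $c(q,\gamma q)\leq Ck$. Then \eqref{eq:count} gives $2^k\leq Ck^{2n-1}$ for all $k$, which is false.

Now let $\Gamma'\subset\Gamma$ be finitely generated. Its commutator subgroup is finitely generated and lies in $\Gamma_0$, so it is virtually nilpotent. Hence $\Gamma'$ is virtually polycyclic. Having no free subsemigroup, it is virtually nilpotent.
\end{proof}

\section{Complete parallel Cauchy pairs in four dimensions}
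\label{sec:four}

In this section $(\fre,\Theta)$ is a complete parallel Cauchy pair on a three-manifold $\Sigma$. We keep the notation $\tilde\Sigma$, $\Gamma$, $u$, $I$, $P$ of Section \ref{sec:topology}.

\subsection{Preliminary lemmas}

As observed in \cite{MS}, the commuting unit vector fields $e_l^\sharp$ and $e_n^\sharp$ are complete. They define a locally free action of $\R^2$ whose orbits are the fronts. The following lemma is an instance of Novikov's vanishing cycle argument \cite{Novikov}.

\begin{lemma}
\label{lemma:free}
The action of $\R^2$ on $\tilde\Sigma$ is free.
\end{lemma}

\begin{proof}
For a loop $\beta$ in a front, let $\Pi(\beta)=\int_\beta(e_l,e_n)\in\R^2$. This depends only on the homology class of $\beta$ in the front. It stabilizes the points of the front, and every stabilizing element arises in this way. In a continuous family of loops, each contained in a front, $\Pi$ varies continuously. Non-zero stabilizing elements are bounded away from zero over compact sets, because the action is locally free. So $\Pi$ vanishes either on all members of such a family or on none.

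Let $f$ be a smooth map of a disc into $\tilde\Sigma$ with boundary $\beta$. Using the flow of $Y$, we can arrange that $u\circ f$ has no critical points near the boundary and is a Morse function with distinct critical values. We show that $\Pi$ vanishes on the image of every regular level circle, including the boundary, by induction on the number of critical points it encloses.

Move the circle inwards through regular level circles until it reaches a critical level. If it shrinks to an extremum, then $\Pi=0$. Otherwise it reaches a figure eight through a saddle. A neighbourhood of the figure eight is a pair of pants bounded by three level circles, and ours is the outer one. The two inner circles enclose fewer critical points, so $\Pi$ vanishes on them and on their limits in the figure eight. These two limits generate the first homology of the figure eight. Hence $\Pi$ vanishes on the limit of our circle, and so on the circle itself.
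\end{proof}

For vacuum pp-waves on all of $\R^4$, the last assertion of the next lemma is contained in Cairo's theorem \cite{Cairo2}. We give a direct proof valid on any interval.

\begin{lemma}
\label{lemma:quadratic}
Let $H,\phi\in C^\infty(I\times\R^2)$ satisfy $\Delta H\leq0$ and $2\partial_u\phi+\vert\nabla\phi\vert^2\leq H$. Then for every non-negative $\chi\in C_c^\infty(I)$ there is a constant $C$ with
\[
\int\chi(u)H(u,x)\,\dd u\geq-C(1+\vert x\vert^2)\,.
\]
If $\Delta H=0$, then $H(u,\cdot)$ is a polynomial of degree at most two for every $u$.
\end{lemma}

\begin{proof}
Choose $a_0<a<b<b_0$ in $I$ with $\chi$ supported in $[a,b]$. A bar denotes the mean over the circle $\vert x\vert=R$. Since $H$ is superharmonic, $\bar H(u,R)\leq H(u,0)\leq C$ on $[a_0,b_0]$. Therefore
\begin{equation}
\label{eq:mean}
2\partial_u\bar\phi+(\partial_R\bar\phi)^2\leq2\partial_u\bar\phi+\overline{\vert\nabla\phi\vert^2}\leq C\,.
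\end{equation}
Along any path $R(u)$ this implies $2\frac{\dd}{\dd u}\bar\phi(u,R(u))\leq C+\dot R^2$. Using the straight paths from $(a_0,0)$ to $(u,R)$ and from $(u,R)$ to $(b_0,0)$, we get $\vert\bar\phi(u,R)\vert\leq C(1+R^2)$ for $u\in[a,b]$. Integrating \eqref{eq:mean} then gives $\int_a^b\overline{\vert\nabla\phi\vert^2}\,\dd u\leq C(1+R^2)$. On the circle we have $\vert\phi-\bar\phi\vert\leq2\pi R\,\overline{\vert\nabla\phi\vert}$, so $\int_a^b\vert\phi(u,x)\vert\,\dd u\leq C(1+\vert x\vert^2)$. Hence
\[
\int\chi H\,\dd u\geq-2\int\chi'\phi\,\dd u\geq-C(1+\vert x\vert^2)\,.
\]
If $\Delta H=0$, the left-hand side is harmonic in $x$, and by Liouville's theorem it is a polynomial of degree at most two. As $\chi$ is arbitrary, all third $x$-derivatives of $H$ vanish.
\end{proof}

\subsection{The classification}

\begin{theorem}
\label{thm:four}
Let $(\fre,\Theta)$ be a complete parallel Cauchy pair on $\Sigma$ with energy density $\varrho\geq0$.
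\begin{enumerate}
\item There are global adapted coordinates $\tilde\Sigma=I\times\R^2$. In them the pair is given by \eqref{eq:coframe}, and its Killing development is the pp-wave \eqref{eq:pp} on $I\times\R^3$, with $\Delta H\leq0$.
\item If $\omega$ is not exact, the Killing development of $\Sigma$ is a quotient of Minkowski space by a group of translations.
\item $\Sigma$ is diffeomorphic to $\mathbb{T}^k\times\R^{3-k}$ for some $k\in\{0,1,2,3\}$.
\item The pair is constrained Ricci-flat if and only if the coordinates can be chosen so that the development of $\tilde\Sigma$ is a vacuum plane wave,
\begin{equation}
\label{eq:planewave}
g=-2\,\dd u\,\dd w+\langle A(u)x,x\rangle\,\dd u^2+\vert\dd x\vert^2\,,\qquad u\in I\,,
\end{equation}
with $A(u)$ symmetric and trace-free. A pair $(I,A)$ arises in this way if and only if the equation $\ddot y=Ay$ has no conjugate points in $I$. If $I=\R$, this forces $A=0$.
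\end{enumerate}
\end{theorem}

\begin{proof}
We treat the four statements in order.

(1) The triple is admissible by Lemma \ref{lemma:local} and Proposition \ref{prop:admissible}. By Theorem \ref{thm:fronts} and Lemma \ref{lemma:free}, $\R^2$ acts freely and transitively on the fibres of the submersion $u\colon\tilde\Sigma\to I$. So this map is a principal $\R^2$-bundle. A global section gives global adapted coordinates, and Lemma \ref{lemma:local} applies.

(2) Let $\gamma\in\Gamma$ have period $\ell=P(\gamma)>0$. Then $I=\R$. The principal $\R^2$-bundle $\tilde\Sigma/\langle\gamma\rangle\to\R/\ell\Z$ has a section, so we may assume $\gamma(u,x)=(u+\ell,x)$. Normalize $\phi(u,0)=0$. Then $N$, $\phi$ and $H$ are $\ell$-periodic in $u$, and
\[
\int_0^\ell H\,\dd u=\int_0^\ell\left(N^2+\vert\nabla\phi\vert^2\right)\dd u>0\,.
\]
A positive superharmonic function on $\R^2$ is constant. As $\Delta H\leq0$, it follows that $\Delta H=0$. It also follows that $\int_0^\ell(N^2+\vert\nabla\phi\vert^2)\,\dd u$ is bounded, and therefore $\int_0^\ell\vert\phi(u,x)\vert\,\dd u\leq C\vert x\vert$. For every smooth $\ell$-periodic function $\chi$, the harmonic function
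\[
\int_0^\ell\chi H\,\dd u=\int_0^\ell\left(\chi\,(N^2+\vert\nabla\phi\vert^2)-2\chi'\phi\right)\dd u
\]
has at most linear growth, so it is affine. Thus $H=2\,b(u)\cdot x+H(u,0)$, and $\int_0^\ell b\,\dd u=0$.

Let $y$ be a periodic solution of $\ddot y=b$. Choose $k$, with $\dot k$ periodic, so that \eqref{eq:change} vanishes. In the new coordinates the development of $\tilde\Sigma$ is all of Minkowski space, and $\gamma$ acts by a translation in $u$ and $w$. This applies to every element of non-zero period, and such elements generate $\Gamma$. Hence $\Gamma$ acts by translations.

(3) If $\omega$ is not exact, then by (2) the group $\Gamma$ acts by translations on $\tilde\Sigma=\R^4/\R K\cong\R^3$, freely and properly discontinuously. This gives the claim. If $\omega$ is exact, each $\gamma\in\Gamma$ preserves $u$ and commutes with $\R^2$, so $\gamma(u,x)=(u,x+b_\gamma(u))$. For every $u$, the map $\gamma\mapsto b_\gamma(u)$ is an injective homomorphism with discrete image. So $\Gamma\cong\Z^k$ with $k\leq2$, and the vectors attached to a basis of $\Gamma$ are linearly independent for every $u$. Completing them to a frame of $\R^2$ over $I$ identifies $\Sigma$ with $I\times\mathbb{T}^k\times\R^{2-k}$.

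(4) The metric \eqref{eq:planewave} is Ricci-flat. Conversely, if the pair is constrained Ricci-flat, then $\Delta H=0$. By Lemma \ref{lemma:quadratic}, $H=\langle Ax,x\rangle+2\,b\cdot x+H(u,0)$ with $A$ trace-free. Taking a solution of $\ddot y=Ay+b$ and a suitable $k$ in \eqref{eq:change}, we obtain \eqref{eq:planewave}.

By \eqref{eq:pp}, every path $y(u)$ satisfies $2\frac{\dd}{\dd u}\phi(u,y)\leq\vert\dot y\vert^2+\langle Ay,y\rangle$. If $y$ vanishes at $s_1<s_2$ in $I$, then
\[
\int_{s_1}^{s_2}\left(\vert\dot y\vert^2+\langle Ay,y\rangle\right)\dd u\geq2\phi(s_2,0)-2\phi(s_1,0)\,.
\]
Scaling $y$ shows that this quadratic form is non-negative. That holds on every compact subinterval of the open interval $I$, so there are no conjugate points in $I$.

Conversely, if there are no conjugate points in the open interval $I$, the Riccati equation $\dot Q+Q^2=A$ has a symmetric solution on all of $I$ \cite[Chapter 2]{Coppel}. Choose $N(u)>0$ whose integral diverges at both ends of $I$, and put
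\[
\phi=\tfrac12\langle Qx,x\rangle-\tfrac12\int N^2\,\dd u\,.
\]
Then \eqref{eq:coframe} defines a parallel Cauchy pair with $H=\langle Ax,x\rangle$. Let $J$ be an invertible solution of $\dot J=QJ$ and set $x=J(u)z$. The metric becomes $h=N(u)^2\dd u^2+\vert J(u)\,\dd z\vert^2$, which is complete.

Finally, $(\Tr\,Q)^{\cdot}=-\vert Q\vert^2\leq-\frac12(\Tr\,Q)^2$. If $I=\R$, this forces $\Tr\,Q=0$, and then $Q=0$ and $A=0$.
\end{proof}

\begin{remark}
A fully complete pair in the sense of \cite{MS} has $I=\R$. By item (4), a fully complete constrained Ricci-flat pair therefore has flat development, whereas complete ones depend on two arbitrary functions of one variable, the entries of $A$. The restriction on $I$ is the focusing phenomenon that Penrose found for plane waves \cite{Penrose}. The theorem shows that, in vacuum, it is the only restriction.
\end{remark}

\section{Examples}
\label{sec:examples}

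In this section we show that the energy condition cannot be omitted, and that case (b) of Proposition \ref{prop:admissible} is not contained in case (a).

\begin{example}
Let $X$ be an open oriented surface with any complete metric. It has a function $u$ without critical points, for instance the real part of a holomorphic immersion into $\mathbb{C}$ \cite{GN}. On $\Sigma=X\times\R$ or $\Sigma=X\times S^1$, with $z$ the last coordinate, set
\[
e_u=\frac{\dd u}{\vert\dd u\vert}\,,\qquad e_l=\ast_Xe_u\,,\qquad e_n=\dd z\,.
\]
Write $\dd e_l=f\,e_l\wedge e_u$. The conditions $\Theta(e_u)=-\dd\log\vert\dd u\vert$, $\Theta(e_l^\sharp,e_l^\sharp)=f$ and $\Theta(e_n)=0$ define a symmetric tensor that solves \eqref{eq:pair}. We obtain a complete parallel Cauchy pair with $\omega=\dd u$, and its Killing development is globally hyperbolic. The group $\pi_1(X)$ can be free of any countable rank. So Theorem \ref{thm:group} and Theorem \ref{thm:four}(3) fail without the energy condition.

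For $X$ the Euclidean plane and $u=x-x^2y$, the level set $u=0$ has three components. Thus Theorem \ref{thm:fronts} and Theorem \ref{thm:four}(1) fail as well, even when $(\Sigma,h)$ is Euclidean space.
\end{example}

\begin{example}
For $n\geq5$ consider the well-known Ricci-flat pp-wave
\[
g=-2\,\dd u\,\dd v+H\,\dd u^2+\vert\dd x\vert^2\,,\qquad H=\vert x\vert^{3-n}\,,\qquad x\in\R^{n-1}\setminus\{0\}\,,
\]
which carries parallel spinors. Future-directed causal curves satisfy $\dot u\geq0$, $\sqrt H\,\vert\dot x\vert\leq\dot v$ and $\vert\dot x\vert\leq\dot u+\dot v$. The metric $(1+H)\vert\dd x\vert^2$ is complete on $\R^{n-1}\setminus\{0\}$, so the level sets of $u+v$ are Cauchy hypersurfaces. Theorems \ref{thm:fronts} and \ref{thm:group} therefore apply. However, the fronts are incomplete, so no Cauchy hypersurface is complete.
\end{example}

We do not know whether an admissible triple can have incomplete fronts when $n=3$. The proof of Theorem \ref{thm:four} uses completeness of $h$ only to obtain admissibility and completeness of the fronts. If such triples do not exist, the classification therefore covers every globally hyperbolic four-manifold that satisfies the null energy condition and has a parallel spinor with complete Dirac current.

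\begin{thebibliography}{99}

\bibitem{AbG} U. Abresch and D. Gromoll, \emph{On complete manifolds with nonnegative Ricci curvature}, J. Amer. Math. Soc. 3 (1990), 355--374.

\bibitem{AG} B. Ammann and J. Gl\"ockle, \emph{Dominant energy condition and spinors on Lorentzian manifolds}, in: Perspectives in Scalar Curvature, Vol. 2, World Scientific, 2023.

\bibitem{AGK} B. Ammann, J. Gl\"ockle and K. Kr\"oncke, \emph{On pp-waves with lightlike parallel spinors}, arXiv:2602.14821.

\bibitem{AKM} B. Ammann, K. Kr\"oncke and O. M\"uller, \emph{Construction of initial data sets for Lorentzian manifolds with lightlike parallel spinors}, Comm. Math. Phys. 387 (2021), 77--109.

\bibitem{BLL} H. Baum, T. Leistner and A. Lischewski, \emph{Cauchy problems for Lorentzian manifolds with special holonomy}, Differential Geom. Appl. 45 (2016), 43--66.

\bibitem{BC} R. Beig and P. T. Chru\'sciel, \emph{Killing vectors in asymptotically flat space-times. I}, J. Math. Phys. 37 (1996), 1939--1961.

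\bibitem{Cairo1} H. Cairo, \emph{On the completeness of gravitational pp-wave spacetimes: A counterexample to the Ehlers--Kundt conjecture}, arXiv:2609.30419.

\bibitem{Cairo2} H. Cairo, \emph{On the causality of gravitational pp-wave spacetimes: A null version of Anderson's rigidity theorem}, arXiv:2610.03749.

\bibitem{Coppel} W. A. Coppel, \emph{Disconjugacy}, Lecture Notes in Mathematics 220, Springer, 1971.

\bibitem{CF} I. P. Costa e Silva and J. L. Flores, \emph{On the splitting problem for Lorentzian manifolds with an $\R$-action with causal orbits}, arXiv:1605.02345.

\bibitem{CFH} I. P. Costa e Silva, J. L. Flores and J. Herrera, \emph{Rigidity of geodesic completeness in the Brinkmann class of gravitational wave spacetimes}, arXiv:1605.03619.

\bibitem{EK} J. Ehlers and W. Kundt, \emph{Exact solutions of the gravitational field equations}, in: Gravitation: An Introduction to Current Research, Wiley, 1962, 49--101.

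\bibitem{Gromov} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981), 53--78.

\bibitem{GN} R. C. Gunning and R. Narasimhan, \emph{Immersion of open Riemann surfaces}, Math. Ann. 174 (1967), 103--108.

\bibitem{LL} T. Leistner and A. Lischewski, \emph{Hyperbolic evolution equations, Lorentzian holonomy, and Riemannian generalised Killing spinors}, J. Geom. Anal. 29 (2019), 33--82.

\bibitem{LMR} P. Longobardi, M. Maj and A. H. Rhemtulla, \emph{Groups with no free subsemigroups}, Trans. Amer. Math. Soc. 347 (1995), 1419--1427.

\bibitem{Milnor} J. Milnor, \emph{A note on curvature and fundamental group}, J. Differential Geom. 2 (1968), 1--7.

\bibitem{Minguzzi} E. Minguzzi, \emph{Causality of spacetimes admitting a parallel null vector and weak KAM theory}, preprint, 2012.

\bibitem{MS} \'A. Murcia and C. S. Shahbazi, \emph{Parallel spinors on globally hyperbolic Lorentzian four-manifolds}, arXiv:2011.02423.

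\bibitem{Novikov} S. P. Novikov, \emph{Topology of foliations}, Trans. Moscow Math. Soc. 14 (1965), 268--304.

\bibitem{ONeill} B. O'Neill, \emph{Semi-Riemannian Geometry}, Academic Press, 1983.

\bibitem{Penrose} R. Penrose, \emph{A remarkable property of plane waves in general relativity}, Rev. Mod. Phys. 37 (1965), 215--220.

\bibitem{Rosenblatt} J. M. Rosenblatt, \emph{Invariant measures and growth conditions}, Trans. Amer. Math. Soc. 193 (1974), 33--53.

\bibitem{Yau} S.-T. Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. 25 (1976), 659--670.

\end{thebibliography}

\end{document}
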